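\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\overline{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\textsc{Critical genome length and diffusion approximation\\ for a multilocus model with a mating threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To determine when assortative mating can split a population, we study the species formation model of Higgs and Derrida, in which $N$ individuals carry $n$ diallelic loci and mate only if their genotypes are sufficiently similar. Mutation probabilities are of order $1/N$, and the classical criterion for speciation is assumed to hold. We prove that the model changes behaviour at $n=N^{2+o(1)}$. If $n=N^{\gamma+o(1)}$ with $0<\gamma<2$, no second species appears during any polynomial number of generations and almost all pairs remain compatible. The distribution of the allelic frequencies converges to the law of a Wright--Fisher diffusion whose selection coefficient adjusts itself to hold the population at the mating threshold. This rules out the recently predicted critical length $N^{3/2}$. If $\gamma>2$, or if the genome is infinite, almost all pairs become incompatible as soon as the threshold is reached.
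\end{abstract}

\noindent\textbf{AMS Subject Classification}: 60J20, 60J70, 92D15, 92D25.\\
\textbf{Key words}: Derrida--Higgs model, assortative mating, sympatric speciation, random pedigree, diffusion approximation.

\section{Introduction}

Our purpose is to find how many loci are needed before a mating threshold can disrupt a large population, and to describe the population when there are too few. We work with the species formation model of \citet{HD91,HD92}. It consists of $N$ haploid individuals, each carrying $n$ diallelic loci. The \emph{overlap} of two individuals is the proportion of loci at which they agree minus the proportion at which they differ. Each offspring has a first parent drawn at random, and a second parent drawn among the individuals whose overlap with the first is at least $q$. Loci recombine freely and mutate with probability $\mu/N$. Joining the pairs that can mate gives the \emph{compatibility graph}, whose connected components are the species.

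Under random mating, the overlap of a typical pair decreases from $1$ to $q_0=1/(1+4\mu)$. For an infinite genome, Higgs and Derrida observed in simulations that the population splits into species when $q>q_0$. Their model inspired \citet{EL}, who obtained a diffusion approximation for a fixed number of loci and mating preferences of order $1/N$. In that regime any two individuals can mate. For the threshold model itself, the results known to us rest on simulations and heuristics. \citet{dA} found that with a finite genome the overlap may stop at $q$ without any species forming, and that speciation needs a very large number of loci. \citet{MdA} proposed a criterion for the critical genome length, based on the variance of the overlap under random mating. \citet{BdAM} solved it in closed form. They predict a critical length proportional to the inverse square of the mutation probability when that probability is fixed, and of order $N^{3/2}$ in the scaling considered here.

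That mate choice can itself oppose divergence is an older idea. \citet{Gav} found, in a linkage equilibrium approximation, that a threshold on genetic distance acts as selection against rare alleles. \citet{KN} showed that the sexual selection caused by assortment can prevent sympatric speciation. In a different setting, \citet{CLS} derive a nonlinear Wright--Fisher diffusion as the many-locus limit of a diffusion model with a prescribed fitness function.

To give an overview of our results, fix $\mu>0$ and $q\in(q_0,1)$, and let $n=N^{\gamma+o(1)}$. The mean overlap reaches $q$ after about $TN$ generations, where $T$ is explicit.
\begin{enumerate}
\item If $0<\gamma<2$, then for every $A$, with probability tending to one, the compatibility graph is connected in each of the first $N^A$ generations and contains almost all pairs (Theorem~\ref{thm:conn}). Thus the criterion $q>q_0$ fails for these genomes whatever the values of $\mu$ and $q$, and the law $N^{3/2}$ cannot hold asymptotically.
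\item In the same range, the distribution of the allelic frequencies converges to the law of the one-locus diffusion of \citet{EL}, with an assortment parameter determined by that law (Theorem~\ref{thm:diff}).
\item If $\gamma>2$ or $n=\infty$, the proportion of compatible pairs falls from $1$ to $o(1)$ at time $(T+o(1))N$ (Theorem~\ref{thm:long}).
\end{enumerate}
The exponent $2$ is therefore exact for the loss of compatibility. For disconnection of the graph we obtain only the lower bound: we do not prove that the loss of compatibility is followed by a splitting into components. Simulations suggest that the two exponents agree. With $4\mu=1$, \citet{dA} reports minimal lengths for speciation of about $35\,000$, $110\,000$ and $430\,000$ for $N=600$, $1000$ and $2000$. These are $0.097N^2$, $0.110N^2$ and $0.108N^2$.

The exponent comes from a balance between two effects. Overlaps fluctuate on the scale $n^{-1/2}$, and individuals carrying many rare alleles are chosen less often as second parents. If a proportion $b$ of the pairs is incompatible, this raises the mean overlap by roughly $b/\sqrt n$ per generation. Mutation and genetic drift together lower it by an amount of order $1/N$. The two cancel when $b\approx\sqrt n/N$, which is small if $n\ll N^2$.

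The main difficulty is that an individual with few compatible partners still reproduces as a first parent at the full rate, and might found a species. We show that every individual has nearly $\sqrt n$ compatible cousins, whereas the total number of poorly connected individuals is smaller by a power of $N$. The two estimates are proved together by induction on time.

The paper is organised as follows. The model is defined in \S\ref{sec:model}. The results for short and long genomes are stated in \S\ref{sec:short} and \S\ref{sec:long}. In \S\ref{sec:ped} we relate the overlaps to the pedigree. The proofs of the theorems are postponed to \S\ref{sec:pshort} and \S\ref{sec:plong}. An appendix contains a concentration inequality and the proof of uniqueness for the limiting diffusion.

\section{The discrete model}\label{sec:model}

\subsection{Description of the model}

For $x,y\in\mathbb R^n$, products and functions are taken coordinatewise, and we write
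\[
\av x=\frac1n\sum_{\ell=1}^n x_\ell,\qquad \ip xy=\av{xy},\qquad |x|^2=\ip xx .
\]
Individual $i\in\{1,\dots,N\}$ of generation $t$ has genotype $X_t(i)\in\{-1,1\}^n$. Initially all genotypes equal $(1,\dots,1)$. The overlaps, the mean genotype and the mean overlap are
\[
Q_t(i,j)=\ip{X_t(i)}{X_t(j)},\qquad m_t=\frac1N\sum_iX_t(i),\qquad \bar Q_t=\frac1{N^2}\sum_{i,j}Q_t(i,j)=|m_t|^2 .
\]
Two individuals are \emph{compatible}, written $i\sim j$, if $i\ne j$ and $Q_t(i,j)\ge q$. This defines a graph $G_t$ with degrees $d_t(i)$. We set $b_t(i)=1-d_t(i)/N$ and $b_t=N^{-1}\sum_ib_t(i)$. Given the history $\F_t$, the $N$ offspring are produced independently as follows.

\paragraph{Assortative mating:} the first parent, or mother, is uniform among the individuals of positive degree. The second parent, or father, is uniform among her neighbours. (If $G_t$ has no edge, the process is stopped.)

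\paragraph{Recombination:} independently at each locus, the offspring copies either parent with probability $1/2$.

\paragraph{Mutation:} each copied allele changes sign independently with probability $\mu/N$.

\medskip
Put $\rho=1-2\mu/N$ and $\lambda=\rho^2$. Given the parents of two distinct offspring $i,j$, the expectation of $Q_{t+1}(i,j)$ is
\begin{equation}\label{eq:rec}
\frac\lambda4\sum_{a\text{ parent of }i}\ \sum_{a'\text{ parent of }j}Q_t(a,a').
\end{equation}
In the \emph{infinite genome model}, $n=\infty$, the state is the matrix $Q_t$ alone. Its diagonal entries are $1$ and the others are updated exactly by \eqref{eq:rec}.

\subsection{Assumptions on mutation, threshold and genome length}

\noindent\textbf{Assumption H1:} \emph{$\mu>0$ and $q$ do not depend on $N$, and $q_0=1/(1+4\mu)<q<1$.}

\medskip\noindent This assumption is always in force. We write
\[
\theta=1-q,\qquad D=4\mu q-\theta>0,\qquad q^*(t)=q_0+(1-q_0)e^{-(1+4\mu)t},
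\]
and define $T$ by $q^*(T)=q$. The number of loci satisfies one of two assumptions.

\medskip\noindent\textbf{Assumption H2 (short genomes):} \emph{$\log n/\log N\to\gamma\in(0,2)$.}

\smallskip\noindent\textbf{Assumption H3 (long genomes):} \emph{$\liminf\log n/\log N>2$, or $n=\infty$.}

\section{Convergence to a diffusion for short genomes}\label{sec:short}

\subsection{Absence of speciation}

\begin{thm}\label{thm:conn}
Assume H1 and H2. There are $\eta,C>0$ such that, for every $A>0$ and all large $N$, the following hold with probability at least $1-N^{-A}$, simultaneously for all $t\le N^A$:
\begin{itemize}
\item[(a)] $G_t$ is connected, with diameter at most $4$;
\item[(b)] the proportion $b_t$ of incompatible pairs is at most $2N^{-\eta}$;
\item[(c)] $\bar Q_t\ge q$, and $Q_t(i,j)\ge q-(\log N)^C/\sqrt n$ for all $i,j$.
\end{itemize}
\end{thm}

\subsection{The limiting diffusion}

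Consider the equation on $[-1,1]$
\begin{equation}\label{eq:sde}
dY_t=\sqrt{1-Y_t^2}\,dW_t+\big(-2\mu Y_t+\sigma(t)Y_t(1-Y_t^2)\big)dt,\qquad Y_0=1,
\end{equation}
where $W$ is a Brownian motion and
\begin{equation}\label{eq:sigma}
\sigma(t)=0\quad(t<T),\qquad \sigma(t)=\frac{D}{2\,\EE[Y_t^2(1-Y_t^2)]}\quad(t\ge T).
\end{equation}
The denominator is required to be positive. The generator is $\LL+\sigma(t)\DD$, where
\[
\LL\phi(x)=\tfrac12(1-x^2)\phi''(x)-2\mu x\phi'(x),\qquad \DD\phi(x)=x(1-x^2)\phi'(x).
\]

\begin{thm}\label{thm:diff}
Assume H1 and H2. Equations \eqref{eq:sde}--\eqref{eq:sigma} have a solution, which is unique in law. The empirical distribution $\nu^N_t$ of the $n$ coordinates of $m_{\lfloor Nt\rfloor}$ converges in probability to the law of $Y_t$, uniformly on compact time intervals. In particular
\[
\bar Q_{\lfloor Nt\rfloor}\longrightarrow \EE[Y_t^2]=\max\{q^*(t),q\}.
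\]
\end{thm}

The coefficient $\sigma$ enforces the constraint $\EE[Y_t^2]\ge q$. Thus \eqref{eq:sde} is a variant of the mean reflected equations studied by \citet{BCGL}.

\subsection{Comparison with weak assortative mating}

The allelic frequency $x_t=(1+Y_t)/2$ satisfies
\[
dx_t=\sqrt{x_t(1-x_t)}\,dW_t+\big(\mu(1-2x_t)-4\sigma(t)(1/2-x_t)x_t(1-x_t)\big)dt .
\]
This is the diffusion of \citet{EL} for their Hamming criterion, in the case $s_k-s_{k+1}=4\sigma$ where the loci evolve independently. Weak assortment, which is a hypothesis in their work, arises here from a strict threshold.

\paragraph{Stationary measure.} For constant $\sigma$, Wright's formula gives an invariant density for \eqref{eq:sde} proportional to $(1-x^2)^{2\mu-1}e^{\sigma x^2}$. Its second moment increases strictly from $q_0$ to $1$ as $\sigma$ runs from $0$ to $\infty$, so it equals $q$ for exactly one value $\sigma_*>0$. Integrating $(\LL+\sigma_*\DD)x^2$ against this density shows that $\sigma_*$ satisfies the second formula in \eqref{eq:sigma}. Hence the dynamics after time $T$ has a unique stationary law with second moment $q$.

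\section{Loss of compatibility for long genomes}\label{sec:long}

\begin{thm}\label{thm:long}
Assume H1 and H3, and let $\eps>0$. With probability tending to one, $G_t$ is complete for all $t\le(T-\eps)N$, and there is a time $t\le(T+\eps)N$ at which $b_t\ge1-\eps$.
\end{thm}

\begin{rem}
The theorem does not assert that $G_t$ is disconnected. That question remains open, as does the boundary case $\gamma=2$.
\end{rem}

\section{Pedigrees and overlaps}\label{sec:ped}

\subsection{Notation}

The letters $C,c$ denote positive constants and $\Lambda$ denotes a quantity of the form $(\log N)^C$. They may change from line to line and may depend on any fixed parameter. We set
\[
L=\lceil\sqrt{\log N}\,\rceil,\qquad H=\lceil\log^2N\rceil,\qquad u=n^{-1/2}+N^{-1}.
\]
We often use that $\Lambda=o(2^{cL})$ and $C^L=N^{o(1)}$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$, uniformly in the times and individuals involved. ``On $E$, w.o.p.\ $E'$'' means that $E\setminus E'$ has such a probability. Polynomially many of these events may be intersected. By Markov's inequality, their conditional probabilities given $\F_s$ are also overwhelming, w.o.p. We extend the process to negative times by drawing parents at random and keeping all genotypes equal to $(1,\dots,1)$.

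By Bernstein's inequality, a sum $Z$ of independent $[0,1]$-valued variables satisfies, for $0<\eps\le1$,
\begin{equation}\label{eq:bern}
|Z-\EE Z|\le\eps\EE Z+\eps^{-1}\log^2N\quad\text{w.o.p.}
\end{equation}
If $y$ is $\F_t$-measurable, Hoeffding's inequality gives, conditionally on the parents $a,a'$ of $i$,
\begin{equation}\label{eq:noise}
\PP\Big[\big|\ip y{X_{t+1}(i)-\tfrac\rho2(X_t(a)+X_t(a'))}\big|>z\Big]\le2e^{-nz^2/(2|y|^2)} .
\end{equation}

\subsection{Uniform bounds on the overlaps}

Let $K_t(i,j)=\mathbf 1_{\{i\sim j\}}/d_t(i)$ and $w_t(j)=\sum_iK_t(i,j)$. Fix $c_0>0$. Generation $t$ is \emph{mixing} if all degrees are positive and
\[
b_t\le N^{-c_0},\qquad \max_jw_t(j)\le1+N^{-c_0},\qquad \sum_{i,j}\big(K_t(i,j)-1/N\big)^2\le N^{-c_0}.
\]
Since $K_t(i,\cdot)$ is at total variation distance $b_t(i)$ from the uniform law, we have
\begin{equation}\label{eq:w}
\sum_j|w_t(j)-1|\le2Nb_t .
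\end{equation}

A \emph{lineage} moves backwards through the pedigree, choosing either parent with probability $1/2$. Let $\Pi_{s,t}(i,a)$ be the probability, given the pedigree, that a lineage started from $i$ at time $t$ is at $a$ at time $s$. Two individuals of a generation are \emph{$k$-relatives} if they have a common ancestor $k$ generations earlier.

\begin{lem}\label{lem:ped}
On the event that all generations before $t$ are mixing, the following hold w.o.p.
\begin{itemize}
\item[(i)] For $k\le H$, each individual of generation $t-k$ has at most $2^k\Lambda$ descendants in generation $t$. Each individual of generation $t$ has at most $4^k\Lambda$ $k$-relatives.
\item[(ii)] There is a symmetric nonnegative matrix $\kappa_t$, with row sums at most $\Lambda$, such that
\[
-\Lambda u\le Q_t(i,j)-\bar Q_t\le\Lambda u+2\kappa_t(i,j)\quad\text{for all }i,j.
\]
\item[(iii)] If $n<\infty$ and $\phi$ is a fixed polynomial, then $|\ip{\phi(m_t)}{X_t(i)-m_t}|\le\Lambda u$ for all $i$.
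\end{itemize}
\end{lem}

\begin{proof}
Fix $s\ge t-H$ and $a$, and let $f_r=\Pi_{s,r}(\cdot,a)$. Given $\F_r$, the values $f_{r+1}(i)$ are independent, lie in $[0,1]$, and have a sum of mean at most $(1+N^{-c_0})\sum_if_r(i)$. Iterating \eqref{eq:bern} with $\eps=1/H$ gives
\begin{equation}\label{eq:col}
\sum_i\Pi_{s,t}(i,a)\le\Lambda .
\end{equation}
The nonzero entries of $\Pi_{t-k,t}$ are at least $2^{-k}$, so (i) follows.

Let $g$ be $f_r$ minus its mean over the population. The empirical variance of $f_{r+1}$ has conditional expectation at most
\[
\frac1{4N}\sum_i(1+w_r(i))g(i)^2+\frac1{2N}\sum_{i,j}\Big(K_r(i,j)-\frac1N\Big)g(i)g(j)\le\frac2{3N}\sum_ig(i)^2 .
\]
Hence w.o.p.\ any two rows of $\Pi_{t-H,t}$ differ by at most $N^{-3}$ in each entry.

Let $\kappa_t(i,j)$ be the probability that independent lineages from $i$ and $j$ meet during $[t-H,t]$. By \eqref{eq:col} its row sums are at most $\Lambda$. For fixed $k$, put $Q^{(k)}_r(i_1,\dots,i_k)=\av{X_r(i_1)\cdots X_r(i_k)}$. For distinct indices, Hoeffding's inequality shows that w.o.p.\ $Q^{(k)}_{r+1}$ is within $Cu\log N$ of the average of $Q_r^{(k)}$ over the $2^k$ choices of parents. Run $k$ independent lineages until two of them meet or time $t-H$ is reached. Then
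\begin{equation}\label{eq:stop}
Q_t^{(k)}(i_1,\dots,i_k)=\big(\text{mean value of $Q^{(k)}$ at the stopped lineages}\big)+O(\Lambda u).
\end{equation}
If the lineages are instead continued to time $t-H$, the mean value is $C_k+O(N^{-2})$, where $C_k$ does not depend on the starting points. Therefore
\[
|Q_t^{(k)}(i_1,\dots,i_k)-C_k|\le\Lambda u+2\sum_{l<l'}\kappa_t(i_l,i_{l'}).
\]
Averaging over $i_2,\dots,i_k$ proves (iii) for $\phi(x)=x^{k-1}$, and also shows that $\bar Q_t=C_2+O(\Lambda u)$. When $k=2$ the value at a meeting is $1$, so stopping can only increase the mean value. This gives the lower bound in (ii).
\end{proof}

\section{Proofs for short genomes}\label{sec:pshort}

Assume H2, so that $u\le2/\sqrt n$, and put $\beta=\sqrt n/N$. Fix $\alpha\in(0,1/20)$ such that $(1+4\alpha)(1-\gamma/2)<1$. Then $N\beta^{1+4\alpha}\ge N^c$. Let $\eta=\theta(1-\gamma/2)/1000$.

An individual is \emph{marginal} if $b_t(i)>N^{-\eta}$. A generation is \emph{regular} if
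\begin{itemize}
\item[(R1)] every degree is at least $N\beta^{1+\alpha}$;
\item[(R2)] at most $N\beta^{1+2\alpha}$ individuals are marginal.
\end{itemize}
In a regular generation,
\[
b_t\le2N^{-\eta},\qquad w_t(j)\le1+2N^{-\eta}+\beta^\alpha,\qquad \sum_{i,j}\Big(K_t(i,j)-\frac1N\Big)^2=\sum_i\Big(\frac1{d_t(i)}-\frac1N\Big)\le2N^{-\eta}+\beta^\alpha,
\]
so the generation is mixing for a suitable $c_0$. Every individual has a neighbour that is not marginal, and any two individuals that are not marginal have a common neighbour. Thus $G_t$ has diameter at most $4$.

We introduce
\[
\Delta_t=\bar Q_t-q,\qquad V_t=1-\av{m_t^4},\qquad v_t=\av{m_t^2(1-m_t^2)},\qquad B_t=\av{(1-m_t^2)^2},
\]
which satisfy $V_t\ge2v_t$, $V_t\ge1-\bar Q_t$ and $v_t=1-\bar Q_t-B_t$. The distance from the threshold at which a proportion $\beta$ of pairs should be incompatible is
\[
U_t=\sqrt{2V_t\log(1/\beta)/n}.
\]
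Whenever $\Delta_t\le2n^{-1/4}$, we have $V_t\ge\theta/2$, and $U_t$ is of order $\sqrt{\log N/n}$. Finally let
\[
\tau=\inf\{t:\ \Delta_t<0.99\,U_t\ \text{ or }\ B_t>B^*\},\qquad B^*=\theta\,\frac{8\mu+5}{8\mu+6}.
\]
We first show that the generations are regular until shortly after $\tau$. We then compute the selection in regular generations and deduce that $\tau>N^A$.

\subsection{Slow variation of the mean genotype}

A vector $y$ with bounded coordinates is \emph{flat at time $s$} if $F(a)=\ip y{X_s(a)-m_s}$ satisfies
\[
\min_aF(a)\ge-\Lambda/\sqrt n,\qquad \sum_a\big(F(a)-\Lambda/\sqrt n\big)_+\le\Lambda .
\]
Here the exponent in $\Lambda$ is fixed and large enough for the next lemma. By Lemma~\ref{lem:ped}, the vectors $\phi(m_s)$ and all averages of genotypes of generation $s$ are flat at time $s$.

\begin{lem}\label{lem:slow}
Let $\phi$ be a polynomial. On the event that all generations before $t$ are mixing, w.o.p., for all $s\in[t-2L,t]$ and all $i$:
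\begin{itemize}
\item[(i)] every coordinate of $m_t-m_s$ is $O(N^{-c})$;
\item[(ii)] $|\ip{\phi(m_s)}{X_t(i)-m_s}|\le\Lambda/\sqrt n$ and $|\ip{\phi(m_s)}{m_t-m_s}|\le n^{-1/2}$, so $\phi(m_s)$ is flat at time $t$;
\item[(iii)] $X_t(i)$ is flat at time $s$, and $|\ip{X_t(i)}{m_t-m_s}|\le n^{-1/2}$.
\end{itemize}
In particular $|\Delta_t-\Delta_s|\le2n^{-1/2}$.
\end{lem}

\begin{proof}
By \eqref{eq:w} and Hoeffding's inequality, each coordinate of $m_{r+1}-m_r$ is $O(b_r+\log N/\sqrt N)$. This gives (i).

Suppose that $y$ is $\F_r$-measurable and flat at time $r$. Given $\F_r$, the variables $\ip y{X_{r+1}(j)-m_r}$ are independent and bounded. Their mean is
\[
\frac1{2N}\sum_a(w_r(a)-1)F(a)+O(1/N)=O\big(\Lambda b_r/\sqrt n+\Lambda/N\big),
\]
and their second moment is at most $\Lambda(1/n+1/N)$. Bernstein's inequality gives
\begin{equation}\label{eq:onestep}
|\ip y{m_{r+1}-m_r}|\le N^{-c}/\sqrt n\quad\text{w.o.p.}
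\end{equation}

By \eqref{eq:noise}, the oscillation of $i\mapsto\ip{\phi(m_s)}{X_r(i)}$ increases by at most $C\log N/\sqrt n$ per generation. So it stays below $\Lambda/\sqrt n$, and \eqref{eq:onestep} yields (ii).

Next apply \eqref{eq:noise} in successive generations with $y=X_s(a)-m_s$. Up to $\Lambda/\sqrt n$, the quantity $\ip{X_t(i)}{X_s(a)-m_s}$ is unchanged when $X_t(i)$ is replaced by $\sum_{a'}\Pi_{s,t}(i,a')X_s(a')$. Hence $X_t(i)$ is flat at time $s$. In particular, after conditioning on one offspring $j$, we may use \eqref{eq:onestep} with $y=X_{r+1}(j)$. Now apply \eqref{eq:noise} from time $r+1$ to time $t$ with $y=m_{r+1}-m_r$, whose norm is at most $N^{-c}$. We get $|\ip{X_t(i)}{m_{r+1}-m_r}|\le N^{-c}/\sqrt n$, and summing over $r$ proves (iii). The last assertion follows from $\Delta_t-\Delta_s=\ip{m_t+m_s}{m_t-m_s}$.
\end{proof}

\subsection{Comparison with random mating}

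Condition on $\F_s$. An \emph{ideal family} is a complete binary pedigree of depth $L$ whose $2^L$ founders are drawn independently and uniformly from generation $s$. Genotypes are transmitted by recombination and mutation, with no compatibility requirement. We write $\PP^*$ and $\EE^*$ for the law of independent ideal families and its expectation. Given the founders, the loci are independent. The genotype $x$ of the root then has mean $\hat m$, equal to $\rho^L$ times the average of the founders.

Suppose that generation $s$ satisfies the conclusions of Lemma~\ref{lem:ped}. If $y$ is flat, the function $\min(F,\Lambda/\sqrt n)$ has mean at least $-\Lambda/N$. Hoeffding's inequality over the founders therefore shows that, w.o.p.\ under $\PP^*$,
\begin{equation}\label{eq:found}
\max_\ell|\hat m_\ell-m_{s,\ell}|=o(1),\qquad \ip y{\hat m-m_s}\ge-n^{-1/2},\qquad \ip{\hat m}{\hat m'}\ge\bar Q_s-2n^{-1/2}.
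\end{equation}
Here $\hat m'$ belongs to a second family, and the third bound follows by using the second with $y=\hat m'$ and $y=m_s$. We shall also use that, for independent, centred, uniformly bounded variables $\zeta_\ell$ and $a=O(\sqrt{\log N/n})$,
\begin{equation}\label{eq:mgf}
\log\EE\exp\Big(a\sum_{\ell=1}^n\zeta_\ell\Big)=\frac{a^2}2\sum_{\ell=1}^n\Var\zeta_\ell+o(1).
\end{equation}

An individual of generation $s+L$ is \emph{clean} if it has $2^L$ distinct ancestors at time $s$ and no marginal ancestor at times $s,\dots,s+L-1$. Two individuals are \emph{unrelated} if they are not $L$-relatives.

\begin{lem}\label{lem:comp}
Let $t=s+L$, and let $i_1,\dots,i_r$ be distinct. Let $E$ be the event that generations $s,\dots,t-1$ are regular and that $i_1,\dots,i_r$ are clean and pairwise unrelated. Let $\Phi\ge0$.
\begin{itemize}
\item[(i)] $\EE[\Phi(X_t(i_1),\dots,X_t(i_r))\mathbf 1_E\mid\F_s]\le2^r\,\EE^*\Phi(x_1,\dots,x_r)$.
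\item[(ii)] If $E'$ is the event that $E$ holds and a further individual $i_0$ is unrelated to $i_1,\dots,i_r$, then
\[
\EE[\Phi(X_t(i_0),\dots,X_t(i_r))\mathbf 1_{E'}\mid\F_s]\le N^{2^{L+1}}2^r\sup_y\EE^*\Phi(y,x_1,\dots,x_r).
\]
\item[(iii)] $\PP[i_1\not\sim i_2\mid\F_s]$ is at least half the $\PP^*$-probability that two ideal families have distinct founders, only compatible couples, and incompatible roots.
\end{itemize}
\end{lem}

\begin{proof}
Attach to every individual, in advance, the variables saying which parent it copies at each locus and where it mutates. Condition on all these variables. A labelled pedigree back to time $s$ then determines the genotypes of its members.

In a regular generation, a given couple whose mother is not marginal is chosen with probability at most $N^{-2}(1-N^{-\eta})^{-1}$. We multiply these bounds generation by generation and use $(1-N^{-\eta})^{-2^L}\le2$. Each mating has two parental labels, so summing over the labelled pedigrees and averaging over the attached variables gives (i).

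For (ii), sum also over the at most $N^{2^{L+1}}$ pedigrees of $i_0$, and bound the probabilities of their matings by $1$. Their attached variables are independent of those of the other families. For (iii), a compatible couple is always chosen with probability at least $N^{-2}$, and a proportion $1-o(1)$ of the labellings of the intermediate generations have no repetition.
\end{proof}

\begin{lem}\label{lem:tail}
Let $t=s+L$. On the event that all generations before $t$ are regular, w.o.p.:
\begin{itemize}
\item[(i)] at most $N^{1+o(1)}\beta^{1+2\alpha}$ individuals of generation $t$ are not clean.
\end{itemize}
If moreover $\Delta_s\le2n^{-1/4}$, then w.o.p.:
\begin{itemize}
\item[(ii)] for $y=m_s$ and for each $y=X_t(i)$, at most $N^{1-2\eta}$ individuals $j$ satisfy $\ip y{X_t(j)-m_s}<-0.1\,U_s$;
\item[(iii)] for $y=m_{s'}$ with $s-L\le s'\le s$, at most $N\beta^{1+3\alpha}$ clean individuals $j$ satisfy $\ip y{X_t(j)-m_s}<-0.78\,U_s$.
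\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ped}(i), a mother who is not marginal chooses a father sharing an ancestor with her at time $s$ with probability at most $4^L\Lambda/N$. So w.o.p.\ there are $N^{o(1)}$ such matings between times $s$ and $t$. An individual that is not clean descends from one of them or from a marginal individual. Now (i) follows from (R2) and Lemma~\ref{lem:ped}(i).

The vectors $y$ in (ii) and (iii) are flat at time $s$, by Lemma~\ref{lem:slow}. Given the founders, $n\Var\ip yx=\av{y^2(1-\hat m^2)}$. This is at most $1$ in case (ii) and at most $V_s/2+o(1)$ in case (iii). By \eqref{eq:found}, \eqref{eq:mgf} and Chernoff's bound, an ideal root has the stated deviation with probability at most $p$, where
\[
p=\beta^{\theta/300}\le N^{-3\eta}\ \text{ in case (ii)},\qquad p=\beta^{1.2}\le\beta^{1+4\alpha}\ \text{ in case (iii)}.
\]
Let $r=\lceil20Np+4^L\rceil$. If more than $(r+1)4^L\Lambda$ clean individuals have the deviation, we can choose $r$ of them that are unrelated to each other and, when $y=X_t(i)$, to $i$. Apply Lemma~\ref{lem:comp}, including in $\Phi$ the indicator that $y$ is flat. The probability of such a choice is at most
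\[
N^{2^{L+1}}\frac{(2Np)^r}{r!}\le N^{2^{L+1}}3^{-4^L},
\]
which is smaller than any power of $N$. This proves (iii) and, together with (i), also (ii).
\end{proof}

\subsection{Persistence of regularity}

\begin{prop}\label{prop:reg}
On the event that all generations before $t$ are regular and $t-2L<\tau$, generation $t$ is regular w.o.p.
\end{prop}

\begin{proof}
Let $s=t-2L$. If $\Delta_s>n^{-1/4}$, then $G_t$ is complete by Lemmas~\ref{lem:ped}(ii) and~\ref{lem:slow}. We therefore assume $0.99\,U\le\Delta_s\le n^{-1/4}$, where $U=U_s$. Then $U_r=(1+o(1))U$ for $s\le r\le t$.

\paragraph{Condition (R2).} For an individual $j$ of a generation $r\in[t-L,t]$, put
\[
g(j)=\ip{m_s}{X_r(j)}-q,\qquad \psi(j)=(0.15\,U-g(j))_+ .
\]
By Lemma~\ref{lem:slow}(ii), $\psi\le\Lambda/\sqrt n$. For $i$ in generation $t$, Lemmas~\ref{lem:tail}(ii) and~\ref{lem:slow}(iii) show that $Q_t(i,j)\ge q+g(i)-0.11\,U$ for all but $N^{1-2\eta}$ values of $j$. Hence
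\begin{equation}\label{eq:marg}
i\text{ marginal}\ \Longrightarrow\ \psi(i)\ge0.04\,U .
\end{equation}

Call $j$ \emph{low} if $g(j)<0.2\,U$. A low individual has $\ip{m_s}{X_r(j)-m_{r-L}}<-0.79\,U+n^{-1/2}$. By Lemma~\ref{lem:tail}, each generation in $[t-L,t]$ thus contains at most $N\beta^{1+3\alpha}$ clean low individuals, and at most $N^{1+o(1)}\beta^{1+2\alpha}$ low individuals in all.

Call an individual of a generation in $(t-L,t]$ \emph{faulty} if its value of $\psi$ exceeds half the larger of the values of its parents. A faulty individual is low. If one parent is not low, and the child's value of $g$ is at least the parental average minus $0.02\,U$, then the child is not faulty. Every faulty individual therefore belongs to one of three classes.
\begin{enumerate}
\item It is clean and low. There are at most $N\beta^{1+3\alpha}$ of these in each generation.
\item Both its parents are low. By (R1), this has probability at most $N^{o(1)}\beta^{2+4\alpha}/\beta^{1+\alpha}=N^{o(1)}\beta^{1+3\alpha}$, independently for each offspring.
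\item It is not clean, and its value of $g$ is more than $0.02\,U$ below the parental average. Given the choice of parents, such deviations are independent and have probability at most $N^{-c}$, by \eqref{eq:noise}.
\end{enumerate}
By \eqref{eq:bern} and Lemma~\ref{lem:tail}(i), there are w.o.p.\ at most $N^{1-c}\beta^{1+2\alpha}$ faulty individuals. If neither $i$ nor any of its ancestors is faulty, then $\psi(i)\le2^{-L}\Lambda/\sqrt n$, and $i$ is not marginal by \eqref{eq:marg}. Each faulty individual has $N^{o(1)}$ descendants at time $t$, so (R2) holds.

\paragraph{Condition (R1).} Define $k$ by $4^k\le\sqrt n\,\beta^{\alpha/2}<4^{k+1}$, and let $t_0=t-4L-k$. We have $4^k\ge N^c$ and $\bar Q_{t_0}\ge q$. Suppose that $i\ne j$ in generation $t$ have a common ancestor at time $t_0$. Their lineages meet during $[t_0,t]$ with probability at least $4^{-k-4L}$. Using \eqref{eq:stop} with $t_0$ in place of $t-H$, and Lemma~\ref{lem:ped}(ii) at time $t_0$, we obtain
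\[
Q_t(i,j)\ge q+\theta\,4^{-k-4L}-\Lambda/\sqrt n>q .
\]
It suffices to show that every $i$ has at least $4^{k-L}/2$ such relatives, since this number exceeds $N\beta^{1+\alpha}+1$.

We first count related pairs. Let $R_r$ be the number of ordered pairs of $r$-relatives in generation $t_0+r$. By Lemma~\ref{lem:tail}(i), all but $o(N)$ individuals of generation $t_0+L$ have $2^L$ distinct ancestors at time $t_0$. By Cauchy--Schwarz, there are at least $(1-o(1))N4^L$ triples formed by two individuals and one of their common ancestors at time $t_0$. Hence $R_L\ge N2^{L-1}$.

If $I$ is a subset of a regular generation, an offspring has a parent in $I$ with probability at least $|I|/N+N^{-2}\sum_{a\in I}(d(a)-|I|)$. Suppose that $I$ is determined by the past and $|I|\le N^{1-c}$. Then by \eqref{eq:bern} the number of its children is w.o.p.\ at least
\begin{equation}\label{eq:children}
\Big(2-\frac1{\log N}\Big)|I|-\sum_{a\in I}b(a)-\Lambda .
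\end{equation}
We apply this twice in generation $t_0+r$. First let $I$ run over the sets of $r$-relatives of its individuals. Summing \eqref{eq:children} bounds from below the number of pairs, one in generation $t_0+r$ and one in the next, with a common ancestor at time $t_0$. This number is $\sum_j|I_j|$, where $I_j$ is the union of the sets of $r$-relatives of the two parents of $j$. There are at most $N^2$ possible unions, so \eqref{eq:children} holds for every $I_j$. The children of $I_j$ are the $(r+1)$-relatives of $j$. In both sums, each $a$ belongs to at most $4^r\Lambda$ of the sets. Therefore
\[
R_{r+1}\ge\Big(2-\frac1{\log N}\Big)^2R_r-N\Lambda\,(1+4^rN^{-\eta}),\qquad L\le r<k .
\]
Since $k\le\log N$, it follows that $R_k\ge cN4^k2^{-L}$. No individual has more than $4^k\Lambda$ $k$-relatives. So the set $\mathcal W$ of individuals of generation $t-4L$ with at least $4^{k-L}$ $k$-relatives has at least $N4^{-L}$ elements.

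We next show that everyone at time $t$ has an ancestor in $\mathcal W$, by an argument used for random mating by \citet{Chang}. Let $f_r$ be the proportion of generation $t-4L+r$ not descended from $\mathcal W$. Separating marginal mothers from the others and using (R1) and (R2), we see that the conditional expectation of $f_{r+1}$ is at most
\[
(1+2N^{-\eta})f_r^2+\beta^\alpha f_r .
\]
Thus $f_{r+1}\le f_r^2+N^{-c}$ w.o.p. As $f_0\le1-4^{-L}$, we get $f_r\le N^{-c}$ for $3L\le r\le4L$. During these last $L$ steps the expectation is multiplied by at most $N^{-c}$ each time, so $f_{4L}=0$ w.o.p.

Finally, mothers are chosen uniformly. By \eqref{eq:bern}, for each $a\in\mathcal W$, the $k$-relatives of $a$ have at least $4^{k-L}/2$ descendants at time $t$ through maternal lines. These share an ancestor at time $t_0$ with every descendant of $a$, which proves (R1).
\end{proof}

Fix $A>0$. By a union bound, w.o.p.\ every generation $t\le\min(\tau,N^A)+L$ is regular.

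\subsection{Expression for the drift}

Call a time $s<\tau$ \emph{critical} if $\Delta_s\le2U_s$. With $t=s+L$, define
\[
p_s=e^{-n\Delta_s^2/(2V_s)}=\beta^{(\Delta_s/U_s)^2},\qquad S_t=\frac{\Delta_s\,b_t}{2V_s}
\]
if $s$ is critical, and $p_s=S_t=0$ otherwise. We shall see that $S_t$ is the selection coefficient in generation $t$.

Fix a polynomial $\phi$ and $\eps>0$. Put $y=\phi'(m_s)$ and, for critical $s$, $\chi=\av{\DD\phi(m_s)}/V_s$. An ordered pair $i\not\sim j$ of generation $t$ is \emph{exceptional} if $s$ is not critical, or if
\[
|\ip y{X_t(j)-m_s}+\chi\Delta_s|>\eps U_s .
\]
Let $e_t\le b_t$ be the number of exceptional pairs divided by $N^2$.

\begin{lem}\label{lem:sel}
There is $c>0$ such that, for every $\eps'>0$, on $\{s<\min(\tau,N^A)\}$, w.o.p.,
\[
\EE[e_t\mid\F_s]\le N^{-c}(p_s+\beta),\qquad \EE[b_t\mid\F_s]\ge N^{-\eps'}p_s .
\]
\end{lem}

\begin{proof}
We omit the index $s$. If $\Delta>n^{-1/4}$, then $G_t$ is complete w.o.p., so $e_t=1/N$ and there is nothing to prove. Assume that $\Delta\le n^{-1/4}$.

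\paragraph{Upper bound.} The pairs that are related or not both clean form a proportion at most $N^{o(1)}(\beta^{1+2\alpha}+1/N)\le N^{-c}\beta$. By Lemma~\ref{lem:comp}(i) it remains to consider two ideal roots $x,x'$. Condition on founders satisfying \eqref{eq:found} for $\pm y$, and let $Z=\ip x{x'}-\ip{\hat m}{\hat m'}$. Then $n\Var Z=V+o(1)$, and incompatibility implies $Z\le-\Delta+o(U)$. If $s$ is not critical, this has probability at most $\beta^3$ by \eqref{eq:mgf}.

If $s$ is critical, let $Z'=\ip y{x'-\hat m'}-\chi Z$. Since
\[
n\Cov(Z,\ip y{x'})=\av{y\hat m(1-\hat m'^2)}=\chi V+o(1),
\]
we have $n\Cov(Z,Z')=o(1)$. Applying \eqref{eq:mgf} to linear combinations of $Z$ and $Z'$ gives, for $0\le z,z'\le CU$,
\[
\PP^*[Z\le-z,\ |Z'|\ge z']\le N^{o(1)}\exp\big(-nz^2/(2V)-cnz'^2\big).
\]
An exceptional pair has $|Z'+\chi(Z+\Delta)|\ge\eps U-o(U)$. So either $|Z'|\ge\eps U/3$, or $Z\le-\Delta-c\eps U$. Together with incompatibility, each alternative has probability at most $N^{-c}p$.

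\paragraph{Lower bound.} Let $s$ be critical. By Lemma~\ref{lem:tail}(ii) applied to generation $s$, all but a proportion $N^{-c}$ of its pairs have overlap at least $\bar Q-0.21\,U$. Hence, with $\PP^*$-probability $1-o(1)$, the founders of two ideal families have the following properties:
\begin{itemize}
\item they are distinct, and all their overlaps are at least $\bar Q-0.21\,U$;
\item every subfamily of depth at least $L/2$ has founder average $m+o(1)$, uniformly over loci;
\item $\ip{\hat m}{\hat m'}=\bar Q+o(U)$.
\end{itemize}
The last property follows from \eqref{eq:found} and Markov's inequality, because $\EE^*\ip{\hat m}{\hat m'}\le\bar Q$.

Condition on such founders. Take a small $\eps''>0$, put $a=(\Delta+\eps''U)/V$, and tilt the law of the two families by $e^{-naZ}$. The loci remain independent. Under the tilted law, $Z$ has mean $-\Delta-\eps''U+o(U)$ and variance $O(1/n)$.

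We check that the couples within the families remain compatible. Let $z,z'$ be the alleles at one locus of a couple lying $d\ge1$ generations above the root $x$. Before tilting,
\[
\Cov(x_\ell x'_\ell,zz')=\rho^d2^{-d}\,\hat m'_\ell\,\big(\EE z'\Var z+\EE z\Var z'\big).
\]
The average over loci is $2^{1-d}v+o(1)$ if $d\le L/2$, and $o(1)$ otherwise. In both cases it is at most $V/2+o(1)$. Tilting changes the mean overlap of the couple by $-a$ times this average, up to $O(a^2)$. The tilted mean is thus at least
\[
\bar Q-0.21\,U-\tfrac12(\Delta+\eps''U)-o(U)\ge q+0.2\,U .
\]
By Hoeffding's inequality, each of the $N^{o(1)}$ couples is incompatible with tilted probability at most $N^{-c}$.

So with tilted probability $1-o(1)$ all couples are compatible, the roots are not, and $Z\ge-\Delta-2\eps''U$. By \eqref{eq:mgf}, the original probability of this event is at least
\[
N^{-o(1)}\exp\big(na^2V/2-na(\Delta+2\eps''U)\big)\ge N^{-C\eps''}p .
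\]
Lemma~\ref{lem:comp}(iii) concludes the proof.
\end{proof}

\begin{prop}\label{prop:drift}
Let $\phi$ be a polynomial and let $\eps,\eps'>0$. W.o.p., for all $0\le t_1\le t_2\le\min(\tau,N^A)$,
\begin{gather}
\Big|\av{\phi(m_{t_2})}-\av{\phi(m_{t_1})}-\sum\Big(\frac1N\av{\LL\phi(m_t)}+S_t\,\av{\DD\phi(m_t)}\Big)\Big|\le\eps\,\mathcal E,\label{eq:drift}\\
\sum b_t\ge N^{-\eps'}\sum p_{t-L}-1.\label{eq:lower}
\end{gather}
Here the sums run over $t_1\le t<t_2$, and $\mathcal E=\sum S_t+h+n^{-1/2}$ with $h=(t_2-t_1)/N$.
\end{prop}

\begin{proof}
In regular generations $e_t\le b_t\le2N^{-\eta}$. Apply Lemma~\ref{lem:lag} to $e_t$ and $b_t$ truncated at this level. With Lemma~\ref{lem:sel}, it gives \eqref{eq:lower} and $\sum e_t\le N^{-c}(\sum p_{t-L}+\beta Nh+1)$. Choosing $\eps'$ small in \eqref{eq:lower}, we obtain
\[
\sum e_t/\sqrt n\le N^{-c}\Big(\sum b_t/\sqrt n+h+n^{-1/2}\Big).
\]
If $t-L$ is critical then $b_t/\sqrt n=o(S_t)$, and otherwise $b_t=e_t$. Consequently
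\begin{equation}\label{eq:eb}
\sum e_t/\sqrt n\le N^{-c}\mathcal E,\qquad \sum b_t/\sqrt n=o(\mathcal E).
\end{equation}

Write
\[
m_{t+1}=\rho(m_t+\delta_t)+\zeta_t,\qquad \delta_t=\frac1{2N}\sum_j(w_t(j)-1)X_t(j).
\]
Given $\F_t$, each coordinate of $\zeta_t$ is centred, has variance $(1-m_{t,\ell}^2+o(1))/N$, and is w.o.p.\ at most $\log N/\sqrt N$ in absolute value. By \eqref{eq:w}, the coordinates of $\delta_t$ are $O(b_t)$. Lemma~\ref{lem:ped}(ii) gives
\[
|\delta_t|^2=\frac1{4N^2}\sum_{i,j}(w_t(i)-1)(w_t(j)-1)(Q_t(i,j)-\bar Q_t)\le\frac{\Lambda b_t^2}{\sqrt n}+\frac{\Lambda b_t}N\le N^{-c}\frac{b_t}{\sqrt n}.
\]
Thus $\sum|\delta_t|^2\le N^{-c}\mathcal E$, while $\sum(|\zeta_t|^2+|m_t-m_{t-L}|^2)\le\Lambda\mathcal E$. Taylor's formula yields
\begin{multline*}
\av{\phi(m_{t+1})}-\av{\phi(m_t)}=\frac1N\av{\LL\phi(m_t)}+\ip{\phi'(m_{t-L})}{\delta_t}+\Xi_t\\
+O\big(|\delta_t|(|\delta_t|+|\zeta_t|+|m_t-m_{t-L}|)\big)+o(1/N),
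\end{multline*}
where $\Xi_t=\ip{\phi'(m_t)}{\zeta_t}+\frac12\ip{\phi''(m_t)}{\zeta_t^2-\EE[\zeta_t^2\mid\F_t]}$. By Cauchy--Schwarz, the terms on the second line sum to $o(\mathcal E)$.

The $\Xi_t$ are martingale differences. The first term of $\Xi_t$ is an average of $N$ independent centred variables, each w.o.p.\ bounded by $\Lambda/\sqrt n$. Hence $|\Xi_t|\le\Lambda((nN)^{-1/2}+N^{-1})$ w.o.p. After truncation, Azuma's inequality gives
\[
\Big|\sum\Xi_t\Big|\le\Lambda\sqrt{h(1/n+1/N)}\le N^{-c}\sqrt{hn^{-1/2}}=o(\mathcal E).
\]

It remains to evaluate the selection term. Let $f(j)=\ip{\phi'(m_{t-L})}{X_t(j)-m_{t-L}}$, and let $f_0$ be its mean over $j$. By Lemma~\ref{lem:slow}(ii), $|f|\le\Lambda/\sqrt n$ and $|f_0|\le n^{-1/2}$. We have
\[
\ip{\phi'(m_{t-L})}{\delta_t}=\frac1{2N}\sum_i\big(K_tf(i)-f_0\big),\qquad K_tf(i)-f_0=-\frac1{d_t(i)}\sum_{j\not\sim i}(f(j)-f_0).
\]
The marginal individuals $i$ contribute at most $\beta^{1+2\alpha}\Lambda/\sqrt n=o(1/N)$. For the others, $d_t(i)=N(1+O(N^{-\eta}))$. Therefore
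\begin{align*}
\ip{\phi'(m_{t-L})}{\delta_t}&=-\frac1{2N^2}\sum_{i\not\sim j}f(j)+O(b_t/\sqrt n)+o(1/N)\\
&=S_t\,\av{\DD\phi(m_{t-L})}+O\big(\eps S_t+(\Lambda e_t+b_t)/\sqrt n\big)+o(1/N).
\end{align*}
By Lemma~\ref{lem:slow}(i), we may replace $m_{t-L}$ by $m_t$ in the last line. Since $\eps$ is arbitrary, \eqref{eq:eb} gives \eqref{eq:drift}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conn}}

By Proposition~\ref{prop:reg} and Lemma~\ref{lem:ped}(ii), it suffices to prove that $\tau>N^A$ w.o.p. Suppose that $\tau\le N^A$ and that all the preceding estimates hold.

If $t<\tau$ and $S_t>0$, then $\bar Q_t=q+o(1)$. Hence $v_t=1-\bar Q_t-B_t\ge v_*$, where $v_*=\theta/(8\mu+7)$. For $\phi(x)=x^2$ we have $\av{\DD\phi(m_t)}=2v_t$, and \eqref{eq:drift} gives
\begin{equation}\label{eq:push}
\Delta_{t_2}-\Delta_{t_1}\ge v_*\sum S_t-Ch-n^{-1/2}.
\end{equation}
In particular $\mathcal E\le C$ whenever $h\le1$.

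\paragraph{Case $B_\tau>B^*$.} For $\phi(x)=(1-x^2)^2$,
\[
\LL\phi=(8\mu+4)(1-x^2)-(8\mu+6)\phi,\qquad \DD\phi\le0 .
\]
Let $B'=\theta(8\mu+4.5)/(8\mu+6)<B^*$. If $t<\tau$ and $B_t>B'$, then $\av{\LL\phi(m_t)}\le-\theta/2$, because $1-\bar Q_t\le\theta$. Let $t_1$ be the last time before $\tau$ with $B_{t_1}\le B'$. If $\tau-t_1\le N$, then \eqref{eq:drift} gives $B_\tau\le B'+C\eps$. Otherwise we apply it on $[\tau-N,\tau]$ and get $B_\tau\le B^*-\theta/2+C\eps$. Both are contradictions when $\eps$ is small.

\paragraph{Case $\Delta_\tau<0.99\,U_\tau$.} Let $t_1$ be the last time before $\tau$ with $\Delta_{t_1}\ge0.995\,U_{t_1}$, and take $t_2=\tau$. By Lemma~\ref{lem:slow}, $\Delta_{t-L}\le0.996\,U_{t-L}$ for $t_1\le t<\tau$. At these times $p_{t-L}\ge\beta^{0.993}$ and $S_t\ge b_t/\sqrt n$, so \eqref{eq:lower} gives
\[
\sum S_t\ge N^ch-n^{-1/2}.
\]
Both $V_{t_1}$ and $V_\tau$ are at least $\theta/2$. By \eqref{eq:drift} with $\phi(x)=x^4$, we thus have $|U_\tau-U_{t_1}|\le C\sqrt{\log N/n}\,\mathcal E=o(\mathcal E)$. Combining these bounds with \eqref{eq:push},
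\[
\Delta_\tau-0.99\,U_\tau\ge0.005\,U_{t_1}+\frac{v_*}2\sum S_t-Ch-Cn^{-1/2}\ge0.005\,U_{t_1}-Cn^{-1/2}>0 .
\]
This contradiction completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:diff}}

Let $\Sigma^N_t=\sum_{r<\lfloor Nt\rfloor}S_r$. This function increases only when $\Delta_r=o(1)$. Applying \eqref{eq:push} between its first and last increases in $[s,t]$, we find $\Sigma_t^N-\Sigma^N_s\le C(t-s)+o(1)$. By \eqref{eq:drift}, each moment of $\nu^N_t$ satisfies a bound of the same form. Hence $(\nu^N,\Sigma^N)$ is tight, and every limit point $(\nu,\Sigma)$ is continuous with $\Sigma$ Lipschitz. Writing $\sigma=\Sigma'\ge0$, we have for every polynomial $\phi$
\begin{equation}\label{eq:fp}
\nu_t(\phi)=\phi(1)+\int_0^t\nu_s\big(\LL\phi+\sigma(s)\DD\phi\big)\,ds .
\end{equation}

Moreover $\nu_t(x^2)\ge q$, and $\sigma=0$ wherever $\nu_t(x^2)>q$. At such times the derivative of $\nu_t(x^2)$ is $1-(1+4\mu)\nu_t(x^2)<0$. It follows that $\nu_t(x^2)=\max\{q^*(t),q\}$. For $t\ge T$, the bound $B\le B^*$ gives $\nu_t(x^2(1-x^2))\ge v_*$, and \eqref{eq:fp} with $\phi(x)=x^2$ gives
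\[
2\sigma(t)\,\nu_t\big(x^2(1-x^2)\big)=D\quad\text{for almost every }t\ge T .
\]
By Lemma~\ref{lem:uniq}, $\nu_t$ is the law at time $t$ of the unique solution of \eqref{eq:sde}--\eqref{eq:sigma}. The limit is deterministic, so the convergence holds in probability.\qed

\section{Proof for long genomes}\label{sec:plong}

Assume H3, so that $u\le2/N$. By Hoeffding's inequality there is $c_1>0$ such that, w.o.p., the overlaps follow the recursion \eqref{eq:rec} with an error of at most $N^{-1-c_1}$ per generation.

Until the first incompatible pair appears, the process coincides with the \emph{free process}, in which the parents are a uniform pair of distinct individuals. All generations of the free process are mixing. We describe it just before the first incompatibility, and then follow the true process for a short time.

\subsection{The overlaps under random mating}

In this subsection we work with the free process. It satisfies
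\[
\EE[\bar Q_{t+1}\mid\F_t]=\frac1N+\Big(1-\frac1N\Big)\lambda\bar Q_t .
\]
Given $\F_t$, the off-diagonal part of $\bar Q_{t+1}$ is a $U$-statistic of independent offspring. By Lemma~\ref{lem:ped}(ii), its kernel has variance at most $\Lambda/N$, and the conditional expectation of the kernel given one offspring has variance at most $\Lambda/N^2$. Hence $\Var(\bar Q_{t+1}\mid\F_t)\le\Lambda/N^3$. By Doob's inequality, with probability $1-o(1)$, we have $|\bar Q_t-q^*(t/N)|\le\Lambda/N$ for all $t\le(T+1)N$.

We can therefore fix $\Lambda_1=(\log N)^C\ge H$ so that the following holds with probability $1-o(1)$. All pairs are compatible up to time $TN-\Lambda_1$, and
\begin{equation}\label{eq:window}
N(\bar Q_t-q)=D(t_*-t)+o(1)\quad\text{for }|t-TN|\le3\Lambda_1 .
\end{equation}
Here $t_*$ is determined by the state at the start of this window, and $|t_*-TN|\le\Lambda_1$. The error $o(1)$ comes from Doob's inequality over the window.

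Let $Q'_s=\bar Q_s+O(1/N)$ be the mean of the off-diagonal overlaps. For $k\le C\log N$ and $|t-TN|\le2\Lambda_1$, \eqref{eq:window} gives
\begin{equation}\label{eq:base}
N(\lambda^kQ'_{t-k}-q)=D(t_*-t)-\theta k+O(1).
\end{equation}
Set $k_0=\lfloor\log_4N\rfloor$, and fix $\delta>0$ smaller than $1/100$ and $c_1$.

\begin{lem}\label{lem:poi}
Let $J=\lfloor\delta\log N\rfloor$, $k=k_0+J$ and $r\le2^{J/20}$. Let
\[
\xi=\theta N\sum_{l=1}^k4^{-l}P_l,
\]
where the $P_l$ are independent Poisson variables with means $4^l/N$. Condition on a generation $s$ that satisfies Lemma~\ref{lem:ped}(ii) and $\bar Q_s=q+O(\Lambda/N)$. Then the overlaps of $r$ given individuals of generation $s+k$ can be coupled with independent copies $(\xi_{ij})_{i<j}$ of $\xi$ so that, with probability at least $1-N^{-c}$,
\[
\big|N\big(Q_{s+k}(i,j)-\lambda^kQ'_s\big)-\xi_{ij}\big|\le2^{-J/2}\quad\text{for all }i<j .
\]
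\end{lem}

\begin{proof}
From each individual there are $2^l$ ancestral paths of length $l$. Let $P_l(i,j)$ count the pairs of such paths, from $i$ and from $j$, that first meet at depth $l$. Let $\omega_{ab}\le\Pi_{s,s+k}(i,a)\Pi_{s,s+k}(j,b)$ be the probability that the two lineages reach $a$ and $b$ without meeting. Iterating \eqref{eq:rec} gives, with $F=Q_s-Q'_s$,
\begin{equation}\label{eq:first}
Q_{s+k}(i,j)-\lambda^kQ'_s=\big(\theta+O(\Lambda/N)\big)\sum_{l=1}^k4^{-l}P_l(i,j)+\lambda^k\sum_{a\ne b}\omega_{ab}F(a,b)+O(kN^{-1-c_1}).
\end{equation}

For the first sum, reveal the pedigree backwards. Call an ancestor \emph{simple} if exactly one path from the sample reaches it. Let $n_l$ be the number of paths of length $l$ whose endpoint is not simple. Then $\EE n_l\le2\EE n_{l-1}+Cr^24^l/N$, so $\EE n_l\le Cr^24^J$.

At depth $l$ we draw at most $r2^k$ parental labels. Up to total variation $r2^k/N$, they are independent and uniform. The probability of a coincidence involving a parent of a non-simple ancestor is at most $Cr2^kn_{l-1}/N$. By the Chen--Stein bound \citep[Theorem~2]{AGG}, the indicators of pairwise coincidences among $R$ independent uniform labels are within total variation $CR^3/N^2$ of independent Poisson variables of mean $1/N$. For each $i<j$, there are $4^l-O(2^ln_{l-1})$ pairs of draws made for a simple ancestor of $i$ and a simple ancestor of $j$. These sets of pairs are disjoint. Summing the errors over $l$, the family $(P_l(i,j))$ is within total variation $Ckr^48^J/\sqrt N\le N^{-c}$ of independent Poisson variables with means $4^l/N$.

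For the second sum, condition on the pedigree up to a relabelling of generation $s$. The labels of the ancestors are then uniform and distinct. We have $\sum_b|F(a,b)|\le\Lambda$ and $\sum_{a\ne b}F(a,b)=0$. So $\EE[F(a,b)F(a',b')]$ is $O(\Lambda/N)$, $O(\Lambda/N^2)$ or $O(\Lambda/N^3)$, according as the two pairs have two, one or no elements in common. With $\pi=\max_i\sum_a\Pi_{s,s+k}(i,a)^2$, the maximum being over the sample, the second moment of the sum is at most
\[
\Lambda\big(\pi^2/N+\pi/N^2+1/N^3\big).
\]
The probability $\pi_l$ that two lineages from one individual coincide at depth $l$ satisfies $\pi_{l+1}\le\pi_l/2+1/N$. Hence $\pi\le2^{-k+J/4}$ with probability at least $1-3r2^{-J/4}$. In that case the second moment is at most $\Lambda N^{-2}2^{-3J/2}$. Chebyshev's inequality and a union bound over the pairs show that all the second sums are at most $2^{-J/2}/(2N)$ in absolute value, with probability at least $1-N^{-c}$. The remaining errors in \eqref{eq:first} are negligible, since $\EE\xi=\theta k$ and $\delta<c_1$.
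\end{proof}

\begin{lem}\label{lem:min}
Fix $\delta'\in(0,\delta]$ and let $M=\lfloor\delta'\log N\rfloor$. With probability $1-o(1)$, for all $|t-TN|\le2\Lambda_1$ and all $i,j$,
\[
N(Q_t(i,j)-q)\ge D(t_*-t)-\theta(k_0+2M)-C .
\]
\end{lem}

\begin{proof}
Let $s=t-k_0-2M$ and $F_0(i,j)=N\big(\lambda^{k_0+M}Q'_s-Q_{t-M}(i,j)\big)_+$. On the events of \eqref{eq:window} and Lemma~\ref{lem:ped}(ii) we have $F_0\le\Lambda$, so we may truncate $F_0$ at that level. For $i\ne j$, let $F_{l+1}(i,j)$ be the average of $F_l$ over the four pairs of parents, and set $F_{l+1}(i,i)=0$. By \eqref{eq:rec},
\[
N\big(\lambda^{k_0+2M}Q'_s-Q_t(i,j)\big)\le F_M(i,j)+o(1).
\]
In view of \eqref{eq:base}, it suffices to show that $\max F_M\le1$ with probability at least $1-N^{-c}$, given a generation $s$ as in Lemma~\ref{lem:poi}.

Write $\|F\|_p^p=N^{-2}\sum_{i,j}F(i,j)^p$. Since $\xi\ge0$, Lemma~\ref{lem:poi} with $\delta'$ in place of $\delta$ gives $\EE\|F_0\|_1\le N^{-c}$. The sequence $\|F_l\|_1$ is a supermartingale. So, with a smaller $c$, it stays below $N^{-c}$ with probability at least $1-N^{-c}$. We stop if it exceeds this level.

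Now $F_{l+1}(i,j)$ is the mean of two terms, each of which is the mean of two entries of $F_l$ involving all four parents. The law of these two entries is at most twice that of two independent uniform entries. By convexity, log-convexity of moments and Young's inequality, for each integer $p\ge4$,
\[
\EE\big[\|F_{l+1}\|_p^p\mid F_l\big]\le2^{2-p}\|F_l\|_p^p+2\|F_l\|_1\|F_l\|_p^{p-1}\le2^{3-p}\|F_l\|_p^p+C_p\|F_l\|_1^p .
\]
For $p$ large, the expectation of $\|F_M\|_p^p$ on the event that we have not stopped is therefore at most $N^{-3}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

We have already shown that $G_t$ is complete up to time $TN-\Lambda_1$. Fix $\eps'>0$. The constant $\delta'$ of Lemma~\ref{lem:min} will be chosen small in terms of $\eps'$ and $\delta$. Let
\[
t_0=\lfloor t_*-\theta(k_0+3M)/D\rfloor .
\]
By Lemma~\ref{lem:min}, with probability $1-o(1)$ there is no incompatible pair up to time $t_0$. We may thus use the free dynamics until $t_0$ and the true dynamics afterwards.

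Take $J$ and $k$ as in Lemma~\ref{lem:poi}, and condition on $\F_{t_0-k}$. By that lemma and \eqref{eq:base}, the quantities $N(Q_{t_0}(i,j)-q)$ in a sample of size $r=\lfloor2^{J/20}\rfloor$ are, with probability $1-o(1)$, all within $2^{-J/2}$ of $\xi_{ij}+h_0$. Here $h_0=\theta(3M-J)+O(1)$ is determined by the conditioning.

Let $\xi^{(g)}$ be the average of $4^g$ independent copies of $\xi$. It has the law of
\begin{equation}\label{eq:xig}
\theta N\sum_{l=1}^k4^{-l-g}\,\mathrm{Poisson}(4^{l+g}/N),
\end{equation}
with independent terms. Let $g\le k_0/2$. The terms with $l+g<k_0$ have a tight sum, because the probabilities that they are nonzero decrease geometrically. The other terms have mean $\theta$ each and bounded total variance. Hence $\xi^{(g)}-\theta(J+g)$ is tight, and
\[
\xi^{(g)}+h_0-4\mu qg=3\theta M-Dg+O_{\PP}(1).
\]
Let $a_g$ be the probability that the left-hand side is nonnegative, and let $g_*$ be the first $g$ with $a_g\le\eps'$. For small $\delta'$ and large $N$, we have $g_*\le4\theta M/D\le k_0/2$.

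We claim that two given individuals of generation $t_0+g_*$ are compatible with probability $a_{g_*}+o(1)$. Realise the choice of fathers by rejection sampling, and explore the ancestry recursively. To explore an individual of generation $t_0+g+1$, draw a uniform mother and explore her. Then draw and explore uniform candidates until one is compatible with her. The recursion stops at generation $t_0$. Suppose that no label is drawn twice and that at most $r$ individuals are explored. By \eqref{eq:rec}, each test of compatibility in generation $t_0+g$ then examines the sign of
\begin{equation}\label{eq:test}
\big(\text{the average of $4^g$ of the variables }\xi_{ij}\big)+h_0-4\mu qg,
\end{equation}
up to an error which, with probability $1-o(1)$, is at most $2\cdot2^{-J/2}$ for all tests.

Compare this with the exploration in which every label is new and the tests use \eqref{eq:test} exactly. A test between a mother and a candidate uses only variables $\xi_{ij}$ with one index in each of their explorations, and these have not been examined before. So each test succeeds with probability $a_g$, independently of the past. The expected number of individuals explored is at most $2(2+1/\eps')^{g_*}$, which is $o(r)$ if $\delta'$ is small. Among $r$ uniform labels a repetition has probability $o(1)$.

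It remains to see that the errors do not change the outcome of a test. In \eqref{eq:xig}, consider the term with $l+g=k_0+\lfloor J/5\rfloor$. Its values are spaced at distance of order $2^{-2J/5}\gg2^{-J/2}$, and each has probability at most $C2^{-J/5}$. The probability that one of the first $r$ tests falls within $2\cdot2^{-J/2}$ of zero is therefore at most $Cr2^{-J/5}=o(1)$. The two explorations thus agree with probability $1-o(1)$. In particular every mother drawn finds a partner, so none has to be redrawn. Applying a last test to the two given individuals proves the claim.

It follows that $\EE[1-b_{t_0+g_*}]\le\eps'+o(1)$. Hence $b_{t_0+g_*}\ge1-\eps$ with probability at least $1-\eps'/\eps-o(1)$. Since $t_0+g_*=(T+o(1))N$ and $\eps'$ is arbitrary, the theorem follows.\qed

\appendix
\section{Appendix}

\subsection{A concentration inequality}

\begin{lem}\label{lem:lag}
Let $(Z_t)$ be adapted, with values in $[0,z]$. For sums over any deterministic interval, w.o.p.,
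\[
\frac12\sum\EE[Z_t\mid\F_{t-L}]-z\Lambda\le\sum Z_t\le2\sum\EE[Z_t\mid\F_{t-L}]+z\Lambda .
\]
\end{lem}

\begin{proof}
We may take $z=1$. A $[0,1]$-valued variable satisfies $\EE e^Z\le e^{2\EE Z}$ and $\EE e^{-Z}\le e^{-\EE Z/2}$. Along each residue class modulo $L$, these bounds give two exponential supermartingales. Apply Markov's inequality at level $e^{\log^2N}$ and sum over the classes.
\end{proof}

\subsection{Uniqueness of the limiting diffusion}

\begin{lem}\label{lem:uniq}
Let $\sigma$ be measurable and locally bounded. If $(\nu_t)$ is a continuous family of probability measures on $[-1,1]$ satisfying \eqref{eq:fp}, then $\nu_t$ is the law of $Y_t$ for a solution of \eqref{eq:sde}. The system \eqref{eq:sde}--\eqref{eq:sigma} has at most one solution in law.
\end{lem}

\begin{proof}
Equation \eqref{eq:fp} extends from polynomials to $C^2$ functions. Extend the coefficients outside $[-1,1]$ by constants. By the superposition principle \citep[Theorem~2.6]{Fig}, a probability-valued solution of a Fokker--Planck equation with bounded measurable coefficients is the family of marginals of a solution of the martingale problem. This gives the first assertion.

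For given $\sigma$, the drift in \eqref{eq:sde} is Lipschitz and the diffusion coefficient is $1/2$-H\"older. By \citet{YW}, the solution is strong and pathwise unique. Two solutions $(Y,\sigma)$ and $(\tilde Y,\tilde\sigma)$ of the system can therefore be driven by one Brownian motion. On a bounded time interval, the Yamada--Watanabe argument gives
\[
\EE|Y_t-\tilde Y_t|\le C\int_0^t\big(\EE|Y_s-\tilde Y_s|+|\sigma(s)-\tilde\sigma(s)|\big)\,ds .
\]
The denominators in \eqref{eq:sigma} are continuous and positive, so $|\sigma(s)-\tilde\sigma(s)|\le C\,\EE|Y_s-\tilde Y_s|$. Gronwall's lemma gives $Y=\tilde Y$.
\end{proof}

\end{document}
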